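\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\F{\mathbb{F}}
\def\A{\mathcal{A}}
\def\J{\mathcal{J}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On products of two factorials modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that all but $O(p^{9/10}(\log p)^2)$ residues modulo a prime $p$ are products of two factorials. This contains the theorem of Grebennikov, Sagdeev, Semchankau and Vasilevskii, whose exceptional set has size $O(p^{13/14}(\log p)^{4/7})$. The proof is one variance computation, and its only non-elementary input is the Weil--Bombieri bound for curves. With one more lemma, the same computation also gives their estimates for factorials on a short interval.
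\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. Replacing the last $x$ factors in Wilson's congruence $(p-1)!\equiv -1$ by $-x,\dots,-1$, one gets
\begin{equation}\label{eq:wilson}
x!\,(p-1-x)!\equiv(-1)^{x+1}\pmod p,\qquad 0\le x\le p-1.
\end{equation}
This is one of the few known relations between the elements of
$$
\A(p):=\{i! \bmod p: 1\le i\le p-1\}.
$$
The set $\A(p)$ is expected to have about $(1-1/e)p$ elements (see \cite{guy}, \textbf{F11}), in which case every non-zero residue would be a product of two factorials. Improving on \cite{GLS}, Chen and Dai \cite{chen-dai} showed that such products cover at least a proportion $3/4+o(1)$ of the residues, and Garc\'ia \cite{garcia} reached $41/48+o(1)$. The proportion $1+o(1)$ was obtained in \cite{GSSV}:

\begin{theorem*}[\bf Grebennikov, Sagdeev, Semchankau, and Vasilevskii]
$$
|\A(p)\A(p)|\ge p-O\big(p^{13/14}(\log p)^{4/7}\big).
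$$
\end{theorem*}

Their strategy develops that of Garaev and Hern\'andez \cite{GH}. By \eqref{eq:wilson}, the product set contains the non-zero values of $P_j(x)=(x+1)\cdots(x+j)$ at odd $x$. For prime $j$ these sets of values are shown to be large and to have small pairwise intersections, and a second moment inequality then bounds their union. This requires the absolute irreducibility of $(P_j(x)-P_j(y))/(x-y)$, which comes from the Fried--Turnwald theorem \cite{fried,turnwald} and a comparison with Dickson polynomials. It also uses Schmidt's irreducibility criterion \cite{schmidt}, and Fourier completion to count points of curves with coordinates in a progression.

We show that these steps can be dropped, and that the bound improves as a result.

\begin{theorem}\label{thm:product}
$$
|\A(p)\A(p)|\ge p-O\big(p^{9/10}(\log p)^{2}\big).
$$
\end{theorem}

Since $|\A(p)\A(p)|\le\binom{|\A(p)|+1}{2}$, we recover the corollary drawn in \cite{GSSV}.

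\begin{corollary}
$|\A(p)|\ge(\sqrt2+o(1))\sqrt p$.
\end{corollary}

Hu \cite{hu} has since proved $|\A(p)|\gg p^{8/15}$ by incidence geometry. That result supersedes the corollary, but does not give the theorem on products.

From \cite{GH,GSSV} we keep the polynomials $P_j$, the second moment over prime $j$, and the Weil--Bombieri bound. The simplification comes from two observations.
\begin{itemize}
\item The factorization of $P_j(x)-P_j(y)$ need not be known. Over $\F_p$ this polynomial has no more factors than $x^j-y^j$, and $x^j-y^j$ has few factors unless $p$ has small order modulo $j$. The rare primes $j$ of that kind can be discarded.
\item The condition `$x$ is odd' need not be detected exactly. It is enough to have a function of mean $1$ which is non-positive at even $x$, and there is one with only five Fourier coefficients.
\end{itemize}
In particular, the estimate of the variance uses nothing about $P_j$ except that it is monic of degree $j$.

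The method also applies on a short interval. For integers $L\ge0$ and $N$ with $L+N<p$, put $\A_N:=\{i!\bmod p: L+1\le i\le L+N\}$.

\begin{theorem}\label{thm:interval}
Let $K:=p/N$ and $Q:=N/(\sqrt p(\log p)^2)$, and suppose that $Q\ge1$. Then
$$
|\A_N/\A_N|\ge \frac{p}{1+O(KQ^{-1/3})}.
$$
In particular, $|\A_N/\A_N|\ge p-O\big(p^{5/6}K^{4/3}(\log p)^{2/3}\big)$ and $|\A_N/\A_N|\gg\min(p,NQ^{1/3})$.
\end{theorem}

The corresponding theorem of \cite{GSSV} distinguishes five ranges of $N$. The first consequence above covers the two upper ranges, and the second covers the other three.

Section 2 recalls the bound for curves, and Section 3 counts the factors of $P_j(x)-P_k(y)$. Theorem \ref{thm:product} is proved in Section 4. Section 5 proves Theorem \ref{thm:interval} and is not needed for Theorem \ref{thm:product}.

\section{Conventions and Preliminary Estimates}

We assume that $p$ is large. All implied constants are absolute, and $e_p(z):=e^{2\pi iz/p}$. `Irreducible' means irreducible over $\F_p$. For $F\in\F_p[x,y]$, let $Z(F)$ be the set of its zeros in $\F_p^2$.

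\begin{theorem*}[\bf Weil, Bombieri]
Let $F\in\F_p[x,y]$ be irreducible of degree $d$. Then
\begin{equation}\label{eq:weil}
|Z(F)|\le p+O(d^2\sqrt p).
\end{equation}
If $d\ge2$, then for every non-zero $(r,s)\in\F_p^2$,
\begin{equation}\label{eq:bombieri}
\bigg|\sum_{(x,y)\in Z(F)}e_p(rx+sy)\bigg|\ll d^2\sqrt p.
\end{equation}
\end{theorem*}

For absolutely irreducible $F$, inequality \eqref{eq:weil} is Weil's bound, see \cite{AP}. Otherwise every point of $Z(F)$ lies on all the conjugate components of the curve, and $|Z(F)|\le d^2$ by B\'ezout's theorem. Inequality \eqref{eq:bombieri} holds whenever $F$ has no factor $rx+sy+c$ with $c\in\F_p$, see \cite{bombieri,CS} or \cite[Lemma 1]{GH}.

By a \emph{weight} we mean a function $w:\F_p\to\mathbb R$, possibly taking negative values, whose Fourier expansion $w(x)=\sum_{r\in\F_p}c_re_p(rx)$ has $c_0=1$. We write $\|w\|:=\sum_r|c_r|$. Thus $\sum_xw(x)=p$ and $|w(x)|\le\|w\|$.

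\begin{lemma}\label{lem:weight}
If $w$ is a weight and $F$ is irreducible of degree $d\ge2$, then
$$
\sum_{(x,y)\in Z(F)}w(x)w(y)\le p+O\big(\|w\|^2d^2\sqrt p\big).
$$
\end{lemma}

\begin{proof}
Expand $w(x)w(y)=\sum_{r,s}c_rc_se_p(rx+sy)$. Apply \eqref{eq:weil} to the term $r=s=0$, and \eqref{eq:bombieri} to the others.
\end{proof}

\section{Factors of polynomials $P_j(x)-P_k(y)$}

We pass to the leading part of a polynomial. This is a classical device: part (a) below is a case of the criterion in \cite{schmidt}, and for its use on value sets see, e.g., \cite{GCM}.

\begin{lemma}\label{lem:factors}
Let $j,k<p$ be primes.
\begin{itemize}
\item[(a)] If $j\ne k$, then $P_j(x)-P_k(y)$ is irreducible.
\item[(b)] The polynomial $P_j(x)-P_j(y)$ has at most $1+(j-1)/m$ irreducible factors, where $m$ is the multiplicative order of $p$ modulo $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the monomial $x^ay^b$ the height $ak+bj$, and call the sum of the terms of greatest height in a polynomial its leading part. Leading parts multiply. So a factorization of $P_j(x)-P_k(y)$ into non-constant factors gives a factorization of $x^j-y^k$ into equally many non-constant leading parts.

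(a) Suppose that there are two factors. Then both have height less than $jk$. A height $ak+bj<jk$ determines $a$, because it determines $a \bmod j$ and forces $a<j$. Hence both leading parts are monomials, and their product cannot be $x^j-y^k$.

(b) Here $k=j$, so the leading parts are homogeneous, and setting $y=1$ gives a factorization of $x^j-1$ into non-constant factors. Apart from the simple root $1$, the roots of $x^j-1$ have order $j$, and so have degree $m$ over $\F_p$. Therefore $x^j-1$ has exactly $1+(j-1)/m$ irreducible factors.
\end{proof}

\section{On inequality $|\A(p)\A(p)|\ge p-O(p^{9/10}(\log p)^2)$}

\begin{proof}[Proof of Theorem \ref{thm:product}]
\textit{Step 1: the primes.}
Put $M:=p^{1/5}$ and $T:=p^{1/10}/\log p$. Let $\J$ be the set of primes $j\le M$ modulo which $p$ has order greater than $T$, and let $n:=|\J|$. We bound $n$ by a standard argument from work on Artin's conjecture (see, e.g., \cite{EM}). Every prime $j\le M$ outside $\J$ divides $\prod_{m\le T}(p^m-1)$. This number is at most $p^{T^2}$, so it has at most $T^2\log_2p<2M/\log p$ prime divisors. There are $(5+o(1))M/\log p$ primes up to $M$, and hence
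$$
n\ge M/\log p.
$$

\medskip
\textit{Step 2: the weight.}
Put $h:=(p+1)/2$ and $g(x):=\sin(2\pi hx/p)$, and let
$$
w(x):=2g(x)\big(g(x)-1\big)=1-\cos\frac{2\pi x}{p}-2\sin\frac{2\pi hx}{p}.
$$
This is a weight with $\|w\|\le4$. If $x\in\{0,\dots,p-1\}$ is even, then $g(x)=\sin(\pi x/p)\in[0,1]$, and so $w(x)\le0$. For $t\in\F_p$ define
\begin{equation}\label{eq:R}
R(t):=\sum_{j\in\J}\ \sum_{x\in\F_p:\,P_j(x)=t}w(x).
\end{equation}
Suppose that $t\ne0$ and $R(t)>0$. Then $t=P_j(x)$ for some $j\in\J$ and some odd $x\in\{1,\dots,p-2\}$. As $t\neq0$, we have $x+j<p$, and \eqref{eq:wilson} gives
$$
t=(x+j)!/x!=(x+j)!\,(p-1-x)!\in\A(p)\A(p).
$$
So it suffices to bound the number of $t$ with $R(t)\le0$.

\medskip
\textit{Step 3: the variance.}
From \eqref{eq:R},
\begin{equation}\label{eq:moments}
\sum_tR(t)=np,\qquad \sum_tR(t)^2=\sum_{j,k\in\J}S_{jk},\qquad\text{where } S_{jk}:=\sum_{P_j(x)=P_k(y)}w(x)w(y).
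\end{equation}
For $j\ne k$, Lemmas \ref{lem:weight} and \ref{lem:factors}(a) give $S_{jk}\le p+O(M^2\sqrt p)$. For $j=k$, Lemma \ref{lem:factors}(b) shows that $P_j(x)-P_j(y)$ has $O(M/T)$ irreducible factors. Each has $O(p)$ zeros by \eqref{eq:weil}, because $M^2<\sqrt p$. Since $|w|\le 4$, this gives $|S_{jj}|\ll pM/T$. Consequently
$$
\sum_t\big(R(t)-n\big)^2=\sum_{j,k\in\J}S_{jk}-n^2p\ll n^2M^2\sqrt p+\frac{npM}{T}.
$$
Every $t$ with $R(t)\le0$ contributes at least $n^2$ to the left-hand side. The number of such $t$ is therefore
$$
\ll M^2\sqrt p+\frac{pM}{nT}\ll p^{9/10}(\log p)^2.\qedhere
$$
\end{proof}

\section{On inequality $|\A_N/\A_N|\ge p/(1+O(KQ^{-1/3}))$}

For Theorem \ref{thm:interval} we use the exact factorization of $P_j(x)-P_j(y)$. In \cite{GSSV} it is deduced from the Fried--Turnwald theorem. In the range we need there is a direct proof, because the roots of $P_j$ are small consecutive integers. The use of a $j$-cycle below is familiar from the work of Burnside and Schur on groups of prime degree.

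\begin{lemma}\label{lem:irr}
If $j\ge5$ is prime and $j(j+1)<p$, then $(P_j(x)-P_j(y))/(x-y)$ is irreducible.
\end{lemma}

\begin{proof}
Suppose not. Multiplying a non-constant factor of least degree by $y-x$, we get a divisor $F$ of $P_j(y)-P_j(x)$ of degree $d$, where $2\le d\le(j+1)/2\le j-2$. Its top homogeneous part divides $y^j-x^j$. So after scaling, $F=y^d-\ell(x)y^{d-1}+\dots$ with $\deg\ell\le1$.

By Hensel's lemma, $P_j(y)-t$ has roots $\xi_1,\dots,\xi_j\in\F_p[[t]]$ with $\xi_a(0)=-a$. Let $B$ be the $j\times j$ integer matrix with $B_{ab}=1$ if $F(\xi_a,\xi_b)=0$, and $B_{ab}=0$ otherwise. Since $F(\xi_a,y)$ divides $\prod_b(y-\xi_b)$, each row of $B$ has exactly $d$ ones, and $\sum_bB_{ab}\xi_b=\ell(\xi_a)$. Setting $t=0$, we see that the integers $\sigma_a:=\sum_bB_{ab}\,b$ satisfy $\sigma_a\equiv-\ell(-a)\pmod p$. Their second differences are thus divisible by $p$. These differences are at most $j(j+1)<p$ in absolute value, so they vanish. Hence
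$$
\sigma_a=\lambda a+\mu\qquad(1\le a\le j)
$$
for some integers $\lambda,\mu$. Each $\sigma_a$ is a sum of $d$ distinct elements of $\{1,\dots,j\}$, so
$$
|\lambda|(j-1)=|\sigma_j-\sigma_1|\le d(j-d).
$$
As $2\le d\le j-2$, this gives $|\lambda|<\min(d,j-d)$. In particular, $\lambda\not\equiv d\pmod j$.

On the other hand, $P_j(y)-t$ is irreducible over $\F_p(t)$ and has prime degree $j$, so its Galois group contains a $j$-cycle. Let $C$ be the permutation matrix of this cycle. The cycle preserves the relation $F(\xi_a,\xi_b)=0$, so $B$ is a sum of $d$ powers of $C$. Since $C^j=I$ and $j$ is prime, $B^j\equiv dI\pmod j$. Let $v:=(1,2,\dots,j)^{\top}$ and $\mathbf 1:=(1,\dots,1)^{\top}$. From $Bv=\lambda v+\mu\mathbf 1$ and $B\mathbf 1=d\mathbf 1$ we get $B^jv=\lambda^jv+\mu'\mathbf 1$ for some integer $\mu'$. Subtracting the first coordinate from the second gives $d\equiv\lambda^j\equiv\lambda\pmod j$, a contradiction.
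\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Put $M:=Q^{1/3}\log p$, so that $\log p\le M\le p^{1/6}(\log p)^{1/3}$. In particular, $M(M+1)<p$ and $M\le N/2$. Let $\J$ now consist of all primes $5\le j\le M$. Then $n:=|\J|\gg M/\log p=Q^{1/3}$. With $H:=\lfloor N/4\rfloor$, take the Fej\'er weight
$$
w(x):=\frac{p}{H^2}\,\#\{(u,v):1\le u,v\le H,\ x\equiv L+u+v \!\!\pmod p\}.
$$
It is non-negative, and $|c_r|=H^{-2}\big|\sum_{u=1}^{H}e_p(ru)\big|^2$. By Parseval's identity, $\|w\|=p/H\ll K$.

Define $R$ and $S_{jk}$ by \eqref{eq:R} and \eqref{eq:moments}. If $w(x)>0$, then $L<x\le L+N/2$, and so $P_j(x)=(x+j)!/x!\in\A_N/\A_N$ for all $j\in\J$. Thus $R$ is supported on $\A_N/\A_N$.

As before, $S_{jk}\le p+O(K^2M^2\sqrt p)$ for $j\ne k$. By Lemmas \ref{lem:weight} and \ref{lem:irr}, the same bound holds for $S_{jj}$ once we add the contribution $\sum_xw(x)^2\ll Kp$ of the line $x=y$. Since $K^2M^2/\sqrt p=KQ^{-1/3}$, we obtain
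$$
\sum_tR(t)^2\le n^2p\bigg(1+O\Big(\frac Kn+\frac{K^2M^2}{\sqrt p}\Big)\bigg)=n^2p\big(1+O(KQ^{-1/3})\big).
$$
The Cauchy--Schwarz inequality gives $(np)^2\le|\A_N/\A_N|\sum_tR(t)^2$, which is the main claim. The two consequences follow from $pKQ^{-1/3}=p^{5/6}K^{4/3}(\log p)^{2/3}$ and $p/K=N$.
\end{proof}

\begin{remark}
Lemma \ref{lem:irr} also sharpens Theorem \ref{thm:product}. In Section 4, take $M:=p^{1/6}(\log p)^{1/3}$ and let $\J$ consist of all primes $5\le j\le M$. Then $|S_{jj}|\ll p$, and the number of residues outside $\A(p)\A(p)$ is $O(M^2\sqrt p+p/n)=O\big(p^{5/6}(\log p)^{2/3}\big)$.
\end{remark}

\end{document}
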